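\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Mlt}{\mathrm{Mlt}}
\newcommand{\iv}{^{-1}}
\newcommand{\ld}{\backslash}
\newcommand{\RR}{\mathcal{R}}

\begin{document}
\title[Pseudo-automorphic inner mappings]{Every right inverse property loop with pseudo-automorphic inner mappings is Moufang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruck showed that the inner mappings of a Moufang loop are pseudo-automorphisms. We prove the converse for loops with the right inverse property, and for alternative loops. This extends the theorem that diassociative A-loops are Moufang to a characterization of all Moufang loops.
\end{abstract}
\maketitle

\section{Introduction}

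A \emph{loop} is a set $Q$ with a multiplication and an identity element $1$ such that all the translations $L(x)\colon y\mapsto xy$ and $R(x)\colon y\mapsto yx$ are bijective. We write mappings on the right and put $x\ld y=yL(x)\iv$. The translations generate the group $\Mlt(Q)$, whose elements fixing $1$ are the \emph{inner mappings}. These are generated by
\begin{gather*}
L(x,y)=L(x)L(y)L(yx)\iv,\qquad R(x,y)=R(x)R(y)R(xy)\iv,\\
T(x)=R(x)L(x)\iv .
\end{gather*}
If every inner mapping is an automorphism, $Q$ is an \emph{A-loop}.

A loop is \emph{Moufang} if it satisfies
\begin{equation}\label{moufang}
x(y(xz))=((xy)x)z,
\end{equation}
or, equivalently, the mirror image of this identity. Moufang loops are \emph{diassociative}: any two elements generate a group. In particular they have the \emph{right inverse property} $(xy)y\iv=x$, and they are \emph{right alternative}, $(xy)y=xy^2$, and \emph{flexible}, $(xy)x=x(yx)$. They also satisfy the left-handed versions of the first two laws. A loop is \emph{alternative} if it is both left and right alternative.

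Bruck and Paige \cite{bp} studied diassociative A-loops in 1956. Osborn \cite{osborn} proved that the commutative ones are Moufang, and Kinyon, Kunen and Phillips \cite{kkp} proved that all of them are. Later, Johnson, Kinyon, Nagy and Vojt\v{e}chovsk\'y \cite{jknv} showed that A-loops satisfy $(xy)\iv=y\iv x\iv$. Hence any one of the four one-sided inverse or alternative laws makes an A-loop Moufang (\cite{voj}, Theorem~1.12). This is the strongest form of the theorem that we know of.

These results reach only a small part of the Moufang variety, because a Moufang A-loop is commutative of exponent three modulo its nucleus \cite{kkp}. The inner mappings of a general Moufang loop have a weaker property. A permutation $\varphi$ of $Q$ is a (right) \emph{pseudo-automorphism} with \emph{companion} $c$ if
\[
(x\varphi)(y\varphi\cdot c)=(xy)\varphi\cdot c\qquad\text{for all }x,y\in Q .
\]
Automorphisms are the case $c=1$. The mirror identity defines \emph{left pseudo-automorphisms} (see \cite{gk}). In a Moufang loop every inner mapping is a pseudo-automorphism, and $T(x)$ has companion $x^{-3}$ (\cite{bruck}, Lemma VII.2.2). We show that this necessary condition is also sufficient.

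\begin{theorem}\label{main}
A loop is Moufang if and only if it has the right inverse property and each of its inner mappings is a pseudo-automorphism.
\end{theorem}

In particular, ``automorphism'' can be replaced by ``pseudo-automorphism'' throughout the list of equivalences in \cite{kkp}, Corollary~1:

\begin{corollary}\label{equiv}
Let every inner mapping of the loop $Q$ be a pseudo-automorphism. Then the following are equivalent:
\begin{enumerate}
\item $Q$ has the right inverse property;
\item $Q$ is alternative;
\item $Q$ is diassociative;
\item $Q$ is Moufang.
\end{enumerate}
If the inner mappings are also left pseudo-automorphisms, then each of the left inverse property, the left alternative law and the right alternative law is equivalent to \textup{(1)--(4)}.
\end{corollary}

Some weaker conditions on inner mappings have been considered before. An inverse property loop whose inner mappings preserve inverses is diassociative, and is Moufang if it has odd order \cite{kkp2}. But this class, studied further in \cite{greer}, contains all Steiner loops, so it is strictly larger than the class of Moufang loops.

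The proof in \cite{kkp} rests on the fact that an automorphism commutes with the translations by its fixed points. This fails for pseudo-automorphisms. Instead, we measure the failure of the Bol identity by certain inner mappings, and show that these particular mappings are automorphisms. Call $k$ a \emph{Bol element} if $((xk)y)k=x((ky)k)$ for all $x,y$. The central step is:

\begin{lemma}\label{key}
Let $Q$ be a right inverse property loop whose inner mappings are pseudo-automorphisms. An inner mapping that fixes every square and every Bol element is an automorphism.
\end{lemma}

The known theorem on A-loops is used only once, for a quotient of exponent two.

Section~\ref{examples} shows that the hypotheses are sharp in several ways. In Theorem~\ref{main}, the right inverse property cannot be replaced by the left one. Even for diassociative loops, it is not enough that the $T(x)$ be automorphisms, nor that the $L(x,y)$ and $R(x,y)$ be automorphisms. One case remains open: we have not decided whether the right alternative law alone could replace (2) in the first part of Corollary~\ref{equiv}.

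\section{Preliminaries}

An \emph{autotopism} is a triple $(\alpha,\beta,\gamma)$ of permutations with $x\alpha\cdot y\beta=(xy)\gamma$ for all $x,y$. Autotopisms form a group, and each one satisfies
\begin{equation}\label{atp}
\begin{gathered}
\gamma=\alpha R(1\beta)=\beta L(1\alpha),\\
\alpha\iv R(y)\gamma=R(y\beta),\qquad \beta\iv L(x)\gamma=L(x\alpha).
\end{gathered}
\end{equation}
A permutation $\varphi$ is a pseudo-automorphism with companion $c$ exactly when $(\varphi,\varphi R(c),\varphi R(c))$ is an autotopism. So pseudo-automorphisms form a group, and for $\gamma=\varphi R(c)$ we have
\begin{equation}\label{transport}
\gamma\iv L(x)\gamma=L(x\varphi).
\end{equation}
Thus any relation among left translations stays true when $\varphi$ is applied to all their arguments.

We write $[x,y,z]$ for the \emph{assertion} that $(xy)z=x(yz)$. We say that $\varphi$ \emph{respects} $(x,y)$ if $(xy)\varphi=x\varphi\cdot y\varphi$. If $c$ and $c'$ are companions of $\varphi$ and $\varphi\iv$, then
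\begin{equation}\label{respect}
\varphi\text{ respects }(x,y)\iff[x\varphi,y\varphi,c]\iff[x,y,c'].
\end{equation}
Following Bruck and Paige \cite{bp}, we often use that when two arguments of $[x,y,z]$ are held fixed, the solutions for the third are the fixed points of an inner mapping. This mapping is $R(y,z)$, $L(x)R(z)L(x)\iv R(z)\iv$ or $L(y,x)$.

\emph{From now until Theorem~\ref{main} is proved, $Q$ has the right inverse property and its inner mappings are pseudo-automorphisms.} Then $R(y\iv)=R(y)\iv$, inverses are two-sided, and
\begin{equation}\label{div}
(x\ld y)\iv=y\ld x .
\end{equation}
Put $xJ=x\iv$, $\theta^J=J\theta J$, $P(x)=L(x)R(x)$ and $\RR=\{R(y):y\in Q\}$. If $(\alpha,\beta,\gamma)$ is an autotopism, so is $(\gamma,\beta^J,\alpha)$.

Write $B(x,y)$ for the assertion that $R(x)R(y)R(x)\in\RR$. In that case the product equals $R((xy)x)$. Clearly $B(x,y)\iff B(x\iv,y\iv)$. The set of Bol elements is
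\[
M=\{k:B(k,y)\text{ for all }y\in Q\}.
\]
It contains $1$ and is closed under inverses. For $k\in M$, the triple
\[
(R(k)\iv,P(k),R(k))
\]
is an autotopism. For any autotopism $(\alpha,\beta,\gamma)$ we have $\RR=\alpha\iv\RR\gamma=\gamma\iv\RR\alpha$. So if $k\in M$, then
\[
R(k\beta)\RR R(k\beta)=\alpha\iv R(k)\RR R(k)\gamma\subseteq\RR .
\]
Hence \emph{middle components of autotopisms preserve $M$}. In particular, all companions lie in $M$. Let $MM$ be the set of products of two elements of $M$; it contains $M$.

\begin{lemma}\label{partner}
For each $e\in MM$ there is $c\in M$, called a \emph{partner} of $e$, such that $D=L(e)R(c)=R(c)L(e)$ and $(L(e),R(c),D)$ is an autotopism. Moreover, for all $x$:
\begin{enumerate}
\item[(a)] $L(e\iv)=L(e)\iv$;
\item[(b)] $(xc)\iv=c\iv x\iv$;
\item[(c)] $L(xD)=L(c)L(x)L(e)$ and $R(xc)=L(e)\iv R(x)D$;
\item[(d)] if $e\in M$, then $L(e^2)=L(e)^2$, $L(e\iv c)=L(c)L(e)\iv$ and $R(e\iv c)=R(e)\iv R(c)$.
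\end{enumerate}
\end{lemma}

\begin{proof}
The first components of autotopisms form a group that contains all inner mappings and all $R(k)$ with $k\in M$. If $e=kk'$ with $k,k'\in M$, then $L(e)$ differs from $R(k)R(k')$ by an inner mapping. So there is an autotopism $(L(e),\beta,\gamma)$. Put $c=1\beta\in M$; then $\gamma=L(e)R(c)=\beta L(e)$. Choose $y$ with $y\beta=1$. By \eqref{atp}, $R(y)=L(e)\gamma\iv=\beta\iv$. So $\beta\in\RR$, and hence $\beta=R(c)$.

We now have $(ex)(yc)=(e(xy))c$, and $x=e\iv$ gives (a). Note that (a) applies to $c$ as well. Since $(D,R(c)^J,L(e))$ is an autotopism,
\[
xD\cdot yR(c)^J=e(xy).
\]
Taking $x=c\iv$ gives $R(c)^J=L(c)\iv$, which is (b). Replacing $y$ by $cy$ then gives the first formula of (c). The second formula is \eqref{atp}.

Let $e\in M$. The product of the Bol autotopisms for $e$ and $e\iv$ is $(I,P(e)P(e\iv),I)$. So $P(e)P(e\iv)=I$, which by (a) says that $L(e)$ and $R(e)$ commute. Hence $(e^2y)e=e((ey)e)=(e(ey))e$, so $L(e^2)=L(e)^2$, and the same holds for $e\iv$. The other two formulas follow from (c), with $x=(e\iv)^2$ and $x=e\iv$ respectively.
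\end{proof}

\begin{lemma}\label{inverse}
If $x$ or $y$ lies in $M$, then $(xy)\iv=y\iv x\iv$. Every inner mapping commutes with $J$.
\end{lemma}

\begin{proof}
Let $e\in M$ have partner $c$, and let $a\in Q$. Denote the inner mapping $L(a)R(a)\iv$ by $x\mapsto x'$. Thus $x'a=ax$, and $a\iv$ is fixed. Lemma~\ref{partner}(a,b) gives $c(ac)\iv=a\iv$, that is, $a\iv(ac)=c$. By \eqref{transport} and Lemma~\ref{partner}(c),
\[
a(a\iv D)=aL((a\iv D)')=aL(c')L(a\iv)L(e')=e'(a\iv(ac))=e'c .
\]
Put $v=(ea\iv)\iv$. Then $(a\iv D)\iv=c\iv v$, so $a=(e'c)(c\iv v)$. As $c$ is a Bol element, $ac=e'(vc)$. Now \eqref{transport} and Lemma~\ref{partner}(d) give
\[
vc=aL(c')L(e')\iv=aL((e\iv c)')=a(e\iv c)=(ae\iv)c .
\]
So $(ea\iv)\iv=ae\iv$. This proves the first claim for $x\in M$, and taking inverses proves it for $y\in M$.

If an inner mapping $\varphi$ has companion $k$, then $x\varphi(x\iv\varphi\cdot k)=k$. Hence $x\varphi=k(x\iv\varphi\cdot k)\iv=(x\iv\varphi)\iv$.
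\end{proof}

By Lemma~\ref{inverse}, the permutation $g\iv Jg$, for $g\in\Mlt(Q)$, depends only on $x=1g$. Denote it by $y\mapsto x*y$. (In a Moufang loop this is Bruck's core operation $xy\iv x$.) Every element of $\Mlt(Q)$ preserves $*$. Also $x*(x*y)=y$, $1*y=y\iv$ and
\begin{equation}\label{core}
x*y=(yx\iv)\iv x=x(y\ld x)=(xy\iv)^2y .
\end{equation}
The first two forms come from $g=R(x)$ and $g=L(x)$. They give $x*1=x^2$, and applying $R(y)$ to $(xy\iv)*1$ gives the third form.

It follows that inner mappings preserve squaring, and that the fixed points of an inner mapping are closed under $*$, inversion and squaring. So \emph{$[x,y,z]$ remains true if any one argument is inverted or squared}. For instance, $[w,x,x\iv]$ gives $[w,x,x]$, so $Q$ is right alternative. We also have
\begin{equation}\label{W}
R(x*u)R(u)\iv=R(x)R(u\iv*x\iv),
\end{equation}
because both sides send $w$ to $((wx)u\iv)*w$. This is a one-sided form of the identity W1 of \cite{kkp2}. The case $y=b^2x\iv$ of Lemma~\ref{bol} is also adapted from that paper.

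Define $F(x,w)\in\Mlt(Q)$ by
\begin{equation}\label{F}
L(wx)R(x)=F(x,w)P(x)L(w).
\end{equation}
Thus $((wx)y)x=w\cdot(yF(x,w)P(x))$. The mapping $F(x,w)$ fixes $1$ and $x\iv$, so it is inner and fixes $x$. Moreover, $B(x,y)$ holds exactly when $F(x,w)$ fixes $y$ for every $w$. Hence $B(x,y)$ is unaffected by inverting either argument.

\begin{lemma}\label{bol}
Let $x,b\in Q$ and $k\in M$. Then $(xk)x=x(kx)$, and $B(x,y)$ holds when $y$ is any of $b^2x\iv$, $k$, $x^{\pm1}k$, $kx^{\pm1}$. The set $M$ is a normal subloop.
\end{lemma}

\begin{proof}
Choose $u$ with $u\iv x=b$, so that $b^2x\iv=u\iv*x\iv$. Put $z=x*u$, so that $u=x*z$. Two uses of \eqref{W} give
\[
R(x)R(b^2x\iv)R(x)=R(z)R(u)\iv R(x)=R(z\iv*x\iv)\iv\in\RR .
\]
Next, $k*x\iv=(kx)k$ by Lemma~\ref{inverse}. So \eqref{W} with $u=k\iv$ gives
\[
R(x)R(k)R(x)=R(x*k\iv)=R(x(kx)).
\]
This proves $B(x,k)$ and $(xk)x=x(kx)$.

Let $e\in M$ have partner $c$, and put $n=e\iv c$. An inner mapping that fixes $e$ and $c$ commutes with $D$, by \eqref{transport} and Lemma~\ref{partner}(c). It commutes with $P(e)$, because $yP(e)=e*y\iv$. So it commutes with $R(n)=P(e)\iv D$. Since $R(e)=R(c)R(n)\iv$, we obtain:
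\begin{equation}\label{dagger}
\text{an inner mapping that fixes $e$, $c$ and $yc$ also fixes $ye$.}
\end{equation}

The inner mapping $\theta=R(x)\iv L(e)R(x)L(e)\iv$ fixes $y$ exactly when $[e,y,x\iv]$ holds. So it fixes $e$ and $c$, by Lemma~\ref{partner}(c,d), and therefore commutes with $D$. By Lemma~\ref{partner}(c),
\begin{align*}
R(x)R(xc)\iv R(x)&=R(x)D\iv\theta L(e)=R(x)\theta L(e)D\iv\\
&=L(e)R(x)D\iv=R(xc\iv).
\end{align*}
Thus $B(x,xc)$ holds. Applying \eqref{dagger} to each $F(x,w)$ gives $B(x,xe)$. The other three cases follow by inverting arguments.

If $y\in M$, then $yc\in M$, because $R(c)$ is a middle component. So by \eqref{dagger}, an inner mapping that fixes $M$ pointwise also fixes $MM$ pointwise. Let $g\in MM$. Applying this remark to $F(x,w)$ gives $B(x,g)$ for all $x$. It also applies to $L(x)L(x\iv)$, which fixes $M$ pointwise by Lemmas~\ref{partner}(a) and \ref{inverse}. Hence $x\iv(xg)=g$, so $x\iv=g(xg)\iv$, and so $(xg)\iv=g\iv x\iv$. Therefore $x*g\iv=(xg)x$, and \eqref{W} with $u=g\iv$ reads
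\[
R(x)R(g)R(x)R(g)=R(x)R(g*x\iv).
\]
So $g\in M$. As $M$ is closed under inverses, it is a subloop. Finally, if an inner mapping $\varphi$ has companion $d$, then $\varphi R(d)$ preserves $M$, and $d\in M$. So $\varphi$ preserves $M$, and $M$ is normal.
\end{proof}

\begin{lemma}\label{assoc}
Let $x,y,z,a\in Q$ and $f\in M$, and put $g=fT(a)$, so that $ag=fa$.
\begin{enumerate}
\item[(a)] $[x,y,f]\iff[x,f,y]$.
\item[(b)] $[x,y,f]\iff[xy,y,f]$.
\item[(c)] If two of $x,y,z$ lie in $M$, then $[x,y,z]$ does not depend on the order of its arguments.
\item[(d)] $(ya)g=(yf)a\iff[y,a^2,f]$.
\item[(e)] If $\tau=L(a)\iv R(a)$ respects $(u,f)$ for all $u\in Q$, then
\[
[a,y,f]\iff[y,a^2,f].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $R(f)R(yf)\iv R(f)=R(y\iv f)$. By Lemma~\ref{bol}, the product $R(y)R(f)R(yf)\iv R(f)R(y)$ therefore lies in $\RR$, and it sends $1$ to $fy$. Hence $R(y,f)=R(f,y)\iv$.

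(b) By Lemma~\ref{bol} we have $[y,f,y\iv]$ and $R(y)R(fy\iv)R(y)=R(yf)$. So $[x,y,f]$ is equivalent to $[xy,f,y\iv]$. Now invert the last argument and use (a).

(c) Every product in $(xy)z=x(yz)$ has a factor in $M$. Taking inverses shows that $[x,y,z]\iff[z,y,x]$. Combine this with (a).

(d) Since $g\in M$, we have $R(a)R(g)R(a)=R((ag)a)=R(fa^2)$. Multiplying the equation $(ya)g=(yf)a$ on the right by $a$ thus turns it into $[y,f,a^2]$. Now use (a).

(e) We have $(ay)\tau=ya$ for all $y$. So $fa=(af)\tau=a\cdot f\tau$, that is, $f\tau=g$. Then $((ay)f)\tau=(ya)g$, while $(a(yf))\tau=(yf)a$. Apply (d).
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{key}]
Let $\varphi$ be such an inner mapping, with companion $f\in M$. If $u$ and $v$ are fixed by $\varphi$, then by \eqref{respect}, $uv$ is fixed exactly when $[u,v,f]$ holds. We first prove that
\begin{equation}\label{step1}
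[y,v,f]\quad\text{for all }v\in M
\end{equation}
holds for every $y\in Q$. It holds for $y\in M$. The mapping $v\mapsto a^2*v$ carries $M$ onto the coset $(a^2)^2M$, so $\varphi$ fixes this coset pointwise. Hence \eqref{step1} holds for $y=(a^2)^2$. It therefore suffices to show that if \eqref{step1} holds for $y=a^2$, then it holds for $y=a$.

Put $T=T(a)$ and $g=fT$, and let $v\in M$. Since $[v,f,k]$ holds for all $k\in M$, the mapping $T$ respects $(v,f)$. So $(vf)a=a(vT\cdot g)$. Also $(va)g=(a\cdot vT)g$. By assumption and Lemma~\ref{assoc}(c,d), the left sides are equal, so $[a,vT,g]$ holds. As $vT$ ranges over $M$, we get $[g,a,v]$ for all $v\in M$. Now Lemma~\ref{assoc}(b) and inversion of arguments give
\begin{align*}
[g,a,v]&\iff[g\iv,a\iv,v]\iff[g\iv a\iv,a\iv,v]\\
&\iff[ag,a,v]\iff[fa,a,v]\iff[f,a,v].
\end{align*}
By Lemma~\ref{assoc}(c), this proves \eqref{step1}.

By \eqref{step1}, Lemma~\ref{assoc}(a) and \eqref{respect}, every inner mapping respects every pair $(u,f)$. Two uses of Lemma~\ref{assoc}(e) now give
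\begin{equation}\label{step2}
[a,y,f]\iff[a^2,y^2,f]\qquad\text{for all }a,y\in Q .
\end{equation}

Let $u,v$ be fixed by $\varphi$, and put $t=uv\iv$. Then $t^2$ and $t^2v=u*v$ are fixed, so $[t^2,v,f]$ holds. This gives $[t^2,v^2,f]$, and then $[t,v,f]$ by \eqref{step2}. So $\varphi$ respects $(t\varphi\iv,v)$, that is, $(t\varphi\iv\cdot v)\varphi=tv=u$. Hence $t\varphi\iv\cdot v=u$, and $t$ is fixed.

The fixed points of $\varphi$ are thus closed under products. In particular $a^2y^2$ is fixed, so $[a^2,y^2,f]$ holds for all $a,y$. By \eqref{step2} and \eqref{respect}, $\varphi$ is an automorphism.
\end{proof}

Let $S$ be the subloop generated by $M$ and all squares. Let $\Sigma$ be the group of inner mappings that fix $S$ pointwise. By Lemma~\ref{key}, $\Sigma$ consists of automorphisms, and it contains every inner mapping that fixes $M$ and all squares. The fixed points of an element of $\Sigma$ form a subloop containing $S$, and the element commutes with the translations by these points.

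\begin{corollary}\label{quot}
\begin{enumerate}
\item[(a)] $S$ is normal, and $Q/S$ is an elementary abelian $2$-group.
\item[(b)] $F(x,w)\in\Sigma$ for all $x,w$.
\item[(c)] For every $x$, the subloop $H_x=S\cup xS$ is Moufang.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let $\varphi$ be inner. Its companion lies in $S$, so if two of $u\varphi$, $v\varphi$, $(uv)\varphi$ lie in $S$, so does the third. Thus $\{u\in S:u\varphi\in S\}$ is a subloop. It contains $M$ and all squares, so it equals $S$. Hence $S$ is normal.

All companions become trivial in $Q/S$, so $Q/S$ is an A-loop with the right inverse property. Such a loop is Moufang (\cite{voj}, Theorem~1.12). Being diassociative of exponent two, $Q/S$ is commutative. Then \eqref{moufang} says that its translations commute, so it is a group.

(b) The mapping $R(x)\iv F(x,w)R(x)$ fixes $b$ exactly when $F(x,w)$ fixes $bx\iv$. So it fixes $1$ and $x$, and by Lemma~\ref{bol} it fixes $M$ and all squares. Hence it lies in $\Sigma$ and commutes with $R(x)$. It therefore equals $F(x,w)$.

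(c) The subloop $H_x$ contains all companions, so it satisfies our standing hypotheses. For $y\in xS$, each $F(y,w)$ fixes $S$ and $y$, hence all of $H_x$. So $y$ is a Bol element of $H_x$. Apply Lemma~\ref{bol} to $H_x$. Since $xS$ generates $H_x$, every element of $H_x$ is a Bol element, and $H_x$ is flexible. This gives the mirror image of \eqref{moufang}.
\end{proof}

By (a), inner mappings preserve each coset of $S$. Two elements of $\Sigma$ that agree at one point agree on its whole coset.

\begin{lemma}\label{flex}
$Q$ is flexible.
\end{lemma}

\begin{proof}
Fix $x$. Put $\tau=L(x)\iv R(x)$, and let $f$ be a companion of $\tau\iv$. Then $\tau$ respects $(u,v)$ exactly when $[u,v,f]$ holds. By the right alternative law, $\tau$ respects every pair $(u,f)$. Also, $\tau$ respects $(x,y)$ exactly when $yx=x((x\ld y)x)$. So by Lemma~\ref{assoc}(e),
\[
[x,x\ld y,x]\iff[x,y,f]\iff[y,x^2,f].
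\]
We must therefore show that $\theta=R(x^2,f)$ is the identity. Since $H_x$ is flexible, $\theta$ fixes $H_x$ pointwise, so $\theta\in\Sigma$.

Let $y\in Q$. On the Moufang loop $H_y$, the mapping $T(y)$ has companion $y^{-3}$, and it also has a companion $d\in S$. Dividing the two autotopisms gives one of the form $(I,\beta,\beta)$, where $1\beta=n=d\iv y^{-3}$. So $[u,v,n]$ holds for all $u,v\in H_y$. The left and right nuclei of a Moufang loop coincide (\cite{bruck}, Theorem VII.2.1), so $[n,x^2,f]$ holds. Thus $\theta$ fixes $n$. Since $n\in yS$, it fixes $y$.
\end{proof}

\begin{lemma}\label{lip}
$Q$ has the left inverse property. For all $x,y,w$, the mapping $F(x,w)F(x,(wx)y)$ fixes $y$.
\end{lemma}

\begin{proof}
Put $\lambda_x=L(x)L(x\iv)$. It fixes $H_x$ pointwise, so $\lambda_x\in\Sigma$ and $\lambda_x$ commutes with $L(x)$ and $R(x)$. Hence $\lambda_{x\iv}=\lambda_x$. Also $x\ld u=(x\iv u)\lambda_x\iv$. So \eqref{div}, with $x\iv$ in place of $x$, becomes
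\begin{equation}\label{AA}
(xy)\iv\lambda_x\iv=(y\iv x\iv)\lambda_y\iv .
\end{equation}

Given $y$ and $z$, put $x=z\ld y\iv$. Then $x=z\iv\cdot y\iv\lambda_z\iv$, so $z\iv=x\cdot y\lambda_z\iv$. Since $z=y\iv x\iv$, computing $x*y\iv$ in two ways by \eqref{core} gives
\[
(x\cdot y\lambda_z\iv)x=z\iv x=x(y\iv\ld x)=x(y\cdot x\lambda_y\iv).
\]
By flexibility, $y\lambda_z\iv\cdot x=y\cdot x\lambda_y\iv$. This element lies in $zS$, so it is fixed by $\lambda_z$. Applying $\lambda_z$ to the left side gives $y\cdot x\lambda_z=y\cdot x\lambda_y\iv$. As $x\in yzS$, we conclude that $\lambda_z$ and $\lambda_y\iv$ agree on $yzS$, for all $y$ and $z$.

Now fix $x$, and write $\lambda=\lambda_x$ and $P=P(x)$. By the last paragraph, \eqref{AA} reads $(xy)\iv=(y\iv x\iv)\lambda^2$. That is, $L(x)^J=R(x)\iv\lambda^2$. Likewise $L(x\iv)^J=R(x)\lambda^2$. Multiplying gives $\lambda=\lambda^J=\lambda^4$. Conjugating the first formula by $J$ gives $R(x)^J=L(x)\iv\lambda^2$. Therefore $PP^J=\lambda^4=\lambda$.

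Put $w'=(wx)y$ and $v=yF(x,w)P$. By \eqref{F}, $w'x=wv$. So
\[
((w'x)v\iv)x=wx=w'y\iv,
\]
and \eqref{F} gives $v\iv F(x,w')P=y\iv$. The mapping $F(x,w')$ commutes with $J$ and $P$, so
\begin{equation}\label{K}
y=yF(x,w)F(x,w')PP^J=yF(x,w)F(x,(wx)y)\lambda .
\end{equation}

From \eqref{F} and flexibility, $F(x,1)=I$ and $F(x,x\iv)=\lambda\iv$. Taking $w=x\iv$ in \eqref{K} shows that $F(x,y)$ fixes $y\lambda\iv$, and hence $y$. So $F(x,xy)$ fixes $xy$ and $x$, and hence $y$. Taking $w=1$ in \eqref{K} now gives $y\lambda=y$. Thus $\lambda=I$, and \eqref{K} becomes the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Necessity is Bruck's result quoted in the Introduction. For sufficiency, we continue with $Q$. It is flexible and has both inverse properties, so $L(x)^J=R(x)\iv$ and $P(x\iv)=P(x)\iv$.

Let $y_1\in yS\cup xyS$. The automorphism $F(x,w)F(x,(wx)y_1)$ fixes $y_1$, $x$ and $S$, so it fixes $y$. Hence $yF(x,w)=yF(x,w')\iv$ for every $w'\in wxyS\cup wyS$. This union does not change if $w$ is replaced by an element of $wS\cup wxS$. Since $y$ is arbitrary,
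\begin{equation}\label{coset}
F(x,w_1)=F(x,w)\qquad\text{for all }w_1\in wS\cup wxS .
\end{equation}
In particular, $F(x,w)$ fixes $w$ as well as $x$ (as we also saw in the last proof), so it commutes with the translations by $x$ and $w$.

We compute $L(xw)$ from \eqref{F} in two ways: directly, and as $L(w\iv x\iv)\iv$. This gives
\begin{align}
L(xw)&=F(w,x)\,P(w)L(x)R(w)\iv,\label{one}\\
L(xw)&=R(x)\iv L(w)P(x)\,F(x\iv,w\iv)\iv.\label{two}
\end{align}
The inner mapping $L(w)\iv R(x)\iv L(w)R(x)$ equals its conjugate by $J$, which is $R(w)L(x)R(w)\iv L(x)\iv$. Rearranged, this says
\[
R(x)\iv L(w)P(x)=P(w)L(x)R(w)\iv .
\]
Comparing \eqref{one} and \eqref{two}, we get $F(x\iv,w\iv)=F(w,x)\iv$ for all $x,w$. Together with \eqref{coset}, this gives
\[
F(x\iv,w\iv)=F(w,x)\iv=F(w,x\iv)\iv=F(x,w\iv)=F(x,xw).
\]
Finally, by \eqref{F} and \eqref{two},
\begin{align*}
L((xw)x)&=F(x,xw)P(x)L(xw)R(x)\iv\\
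&=F(x,xw)F(x\iv,w\iv)\iv\,P(x)R(x)\iv L(w)P(x)R(x)\iv\\
&=L(x)L(w)L(x).
\end{align*}
This is the identity \eqref{moufang}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{equiv}]
We first show that a right alternative loop whose inner mappings commute with squaring has the right inverse property. In such a loop, define $x\circ y=(yg\iv)^2g$, where $g$ is any element of $\Mlt(Q)$ with $1g=x$. This is independent of $g$, and $\Mlt(Q)$ preserves $\circ$. Taking $g=L(x)$ gives $x\circ1=x(x\ld1)^2=x\ld1$. So inner mappings commute with $x\mapsto x\ld1$. Now $L(x,w)$ fixes $x$ by the right alternative law, so it fixes $x\ld 1$. That is, $(wx)(x\ld1)=w$.

In a left alternative loop, a pseudo-automorphism $\varphi$ with companion $c$ satisfies $x^2\varphi\cdot c=x\varphi(x\varphi\cdot c)=(x\varphi)^2c$. So it commutes with squaring, and (2) implies (1). Theorem~\ref{main} shows that (1) implies (4), and (4)$\Rightarrow$(3)$\Rightarrow$(2) is standard.

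Dually, left pseudo-automorphisms of a right alternative loop commute with squaring. So under the extra hypothesis, the right alternative law implies (1). The two left-handed laws are handled by passing to the opposite loop.
\end{proof}

\section{Examples}\label{examples}

\begin{example}
\emph{The left inverse property does not suffice, even together with the left alternative law.} On $\mathbb F_2\times\mathbb F_2^2$ define
\[
(i,x)(j,y)=(i+j+x_1x_2y_1,\;x+y).
\]
Put $\delta(x,y)=x_1y_2+x_2y_1$. The two bracketings of $(i,x)(j,y)(k,z)$ differ by $z_1\delta(x,y)$ in the first coordinate. So this loop of order $8$ has the left inverse property and is left alternative. It is not right alternative, so it is not Moufang.

Each inner mapping has the form $(i,x)\mapsto(i+q(x),x)$ with $q(0)=0$. Such a function $q$ is a linear form plus $\varepsilon x_1x_2$ for some $\varepsilon\in\mathbb F_2$. Hence $q(x+y)+q(x)+q(y)=\varepsilon\delta(x,y)$. So the inner mapping is a pseudo-automorphism with companion $(0,(\varepsilon,0))$.
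\end{example}

\begin{example}
\emph{A condition on the $T(x)$ alone does not suffice.} A nonassociative Steiner loop, such as the one of order $10$, is commutative and diassociative but not Moufang \cite{kkp2}. In it, every $T(x)$ is the identity.
\end{example}

\begin{example}
\emph{A condition on the $L(x,y)$ and $R(x,y)$ alone does not suffice.} Let $p$ be an odd prime. On $\mathbb F_p\times\mathbb F_p^2\times\{\pm1\}$ define
\[
(i,u,s)(j,v,t)=\bigl(i+sj-(1+s+t)\det(u,v),\;u+sv,\;st\bigr).
\]
This is a loop of order $2p^3$. For $x=(i,u,s)$, put $s_x=s$ and $\hat x=(u,1-s)\in\mathbb F_p^3$. Then $\widehat{xy}=\hat x+s_x\hat y$. Let $\Delta(x,y,z)=\det(\hat x,\hat y,\hat z)$. Expanding the products shows that $x(yz)$ is obtained from $(xy)z$ by adding $s_y\Delta(x,y,z)$ to the first coordinate.

The vectors $\hat z$ with $z\in\langle x,y\rangle$ lie in the span of $\hat x$ and $\hat y$, so the loop is diassociative. Each of $L(x,y)$ and $R(x,y)$ adds a linear function of $\hat z$ to the first coordinate of $z$. Since $\widehat{zw}=\hat z+s_z\hat w$, every mapping of this form is an automorphism.

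However, the two sides of \eqref{moufang} differ by $(s_xs_y-1)\Delta(x,y,z)$ in the first coordinate. For $x=(0,0,-1)$, $y=(0,(1,0),1)$ and $z=(0,(0,1),1)$, this equals $-4\neq0$. Taking $p=3$ gives a diassociative loop of order $54$ which is not Moufang, although all its mappings $L(x,y)$ and $R(x,y)$ are automorphisms.
\end{example}

\begin{thebibliography}{9}

\bibitem{bruck} R.~H. Bruck, \emph{A Survey of Binary Systems}, Springer, 1958; third printing, 1971.

\bibitem{bp} R.~H. Bruck and L.~J. Paige, Loops whose inner mappings are automorphisms, \emph{Ann. of Math.} (2) \textbf{63} (1956), 308--323.

\bibitem{greer} M. Greer, Semiautomorphic inverse property loops, arXiv:1403.2254.

\bibitem{gk} M. Greer and M. Kinyon, Pseudoautomorphisms of Bruck loops and their generalizations, \emph{Comment. Math. Univ. Carolin.} \textbf{53} (2012), 383--389.

\bibitem{jknv} K.~W. Johnson, M.~K. Kinyon, G.~P. Nagy and P. Vojt\v{e}chovsk\'y, Searching for small simple automorphic loops, \emph{LMS J. Comput. Math.} \textbf{14} (2011), 200--213.

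\bibitem{kkp} M.~K. Kinyon, K. Kunen and J.~D. Phillips, Every diassociative A-loop is Moufang, \emph{Proc. Amer. Math. Soc.} \textbf{130} (2002), 619--624.

\bibitem{kkp2} M.~K. Kinyon, K. Kunen and J.~D. Phillips, A generalization of Moufang and Steiner loops, \emph{Algebra Universalis} \textbf{48} (2002), 81--101.

\bibitem{osborn} J.~M. Osborn, A theorem on A-loops, \emph{Proc. Amer. Math. Soc.} \textbf{9} (1958), 347--349.

\bibitem{voj} P. Vojt\v{e}chovsk\'y, Three lectures on automorphic loops, arXiv:1509.05469.

\end{thebibliography}

\end{document}
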